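# Direct summands of the universal $sl_2$ complex of a link

Claude

*Autonomous unpublished manuscript*

## Abstract

Naot reduced the geometric Khovanov complex of a link to a complex of free $\mathbb Z[H]$-modules and asked which complexes arise. We study this question up to direct summands, keeping track of the action of any number of marked points.

Over $\mathbb Z$ we realize every torsion or knot-like cube of complexes that comes from filtered spaces, using one link component for each direction of the cube. For knots the topological hypothesis is vacuous, and we get the complete list of summands. For links it is a real condition. We prove that, up to summands, it is necessary and sufficient for cubes on which $H=0$, and we use $Sq^2$ to show that it can fail.

Over $\mathbb Q$ this obstruction disappears. Every perfect $H$-torsion complex over the ring of the marked points is a direct summand of the universal complex of a link. The same statement over $\mathbb Z$ is false.

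## 1. Introduction(s)

The introduction has three parts, in increasing order of detail.

### 1.1 For the general reader

Khovanov homology attaches a system of matrices to a link. Naot showed that all its versions come from a single system, whose entries are integer multiples of powers of one variable $H$. Each component of the link also acts on this system by an operator. We ask which systems with operators can be found inside those of links. With rational coefficients there is a great deal of freedom. With integer coefficients there are hidden laws, which come from homotopy theory and cannot be seen on knots.

### 1.2 The objects

Put
$$S=\mathbb Z[H],\qquad A=S[X]/(X^2-HX),\qquad Y=H-X,\qquad B=XA,\qquad R_n=A^{\otimes n}.$$
The variables $H$ and $X$ have *weight* $1$, that is, quantum degree $-2$. Modules are graded by weight. Differentials raise the homological degree, so chains on a space lie in degrees $\le0$. Overall shifts of the two gradings are ignored.

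Let $\mathcal F_H$ be the TQFT of $A$, with $\Delta(1)=X\otimes1+1\otimes X-H$ and $\Delta(X)=X\otimes X$. A *marked link* $L$ is a diagram with a base point $p_0$ and further points $p_1,\dots,p_n$. It is *tight* if each component contains exactly one of these $n+1$ points. A dot at $p_i$ acts on $\mathcal F_H(L)$ by an operator $X_i$.

Naot's reduction theorem [N1, N2] identifies the geometric complex of $L$, cut open at $p_0$, with the co-reduced complex
$$\mathcal U(L)=X_0\,\mathcal F_H(L).$$
On this complex $X_0=H$, and the other points make it a complex of $R_n$-modules. For a link with $c$ components, the cohomology of $H^{-1}\mathcal U(L)$ is free of rank $2^{c-1}$ over $\mathbb Z[H^{\pm1}]$. This is the integral form of Lee's theorem [MTV].

**Definition.** A bounded complex $N$ of finitely generated $R_n$-modules *occurs* if it is a direct summand of some $\mathcal U(L)$ in the derived category of $R_n$. It *occurs tightly* if $L$ can be chosen tight. It is *torsion* if $H^{-1}N$ is acyclic. It is *perfect* if it is quasi-isomorphic to a bounded complex of finitely generated free modules. The same words are used over $\mathbb Q$.

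Morphisms between such complexes commute with inverting $H$. In particular, with $K_E=\operatorname{Cone}(H^E:S\to S)$,
$$\text{a torsion complex }N\text{ is a summand of }N\otimes_S K_E\text{ for large }E.\tag{1}$$

An *$n$-cube* $M$ is a commutative diagram of bounded complexes $M_T$ of finitely generated $S$-modules, indexed by subsets $T\subset[n]$, with maps $M_T\to M_{T'}$ for $T\subset T'$. It defines a complex of $R_n$-modules
$$\Phi(M)=\bigoplus_T M_T\,X_T,\qquad X_T=\prod_{i\in T}X_i .$$
Here $X_i$ acts on $M_TX_T$ by $H$ if $i\in T$, and through the map $M_T\to M_{T\cup i}$ otherwise. For example, the constant cube $S$ gives $R_n$, the complex of the unlink.

A cube is *torsion* if all $M_T$ are. It is *knot-like* if, after inverting $H$, each $M_T$ has total cohomology $\mathbb Z[H^{\pm1}]$ and all the maps are quasi-isomorphisms.

A *labelled complex* is a finite pointed CW complex $Z$ in which each cell $\sigma$ has a weight $w(\sigma)\ge0$ and a set $T(\sigma)\subset[n]$. The base point has labels $0$ and $\emptyset$, and each cell is attached only to cells whose two labels are no larger. Let $Z_T$ be the union of the cells with $T(\sigma)\subset T$. The spans of the elements $H^{w(\sigma)}\sigma$ in $\widetilde C_*(Z_T)\otimes S$ form a cube. We call any cube quasi-isomorphic to one of these *spatial*.

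### 1.3 For the expert

Naot asks in [N2, §8.1] for the image of his reduction. Our three theorems address this at the level of summands, for the full $R_n$-module structure.

**Theorem 1.** *Let $M$ be an $n$-cube which is either*

*(a) torsion and a direct summand of a spatial cube, or*

*(b) knot-like and spatial.*

*Then $\Phi(M)$ occurs tightly.*

*Every $0$-cube is spatial. Hence a finite complex $C$ of free $\mathbb Z[H]$-modules is a summand of the universal complex of a knot if and only if $H^{-1}C$ has total cohomology $0$ or $\mathbb Z[H^{\pm1}]$.*

The case of knots suggests that every torsion complex should occur for links as well. This is false, and for cubes with $H=0$ we can say exactly why.

**Theorem 2.** *Let $M$ be an $n$-cube concentrated in weight $0$, that is, a cube of complexes of abelian groups. The following are equivalent.*

1. *$\Phi(M)$ occurs tightly.*
2. *$\Phi(M)$ occurs.*
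3. *In the derived category of cubes of abelian groups, $M$ is a summand of $T\mapsto\widetilde C_*(Z_T)$ for some labelled complex $Z$.*

*For $n=11$ there is a cube for which these conditions fail, and there is a perfect torsion complex over $R_{11}$ which does not occur.*

**Theorem 3.** *Work over $\mathbb Q$, with any $n$.*

*(a) For every torsion cube $M$, the complex $\Phi(M)$ occurs tightly.*

*(b) Every perfect torsion complex over $R_n\otimes\mathbb Q$ occurs.*

**Corollary 4.**

*(a) Every finite-dimensional graded $R_n\otimes\mathbb Q$-module is a direct summand of a cohomology module of some $\mathcal U(L)\otimes\mathbb Q$.*

*(b) Let $P=\mathbb Q[H,X_1,\dots,X_n]$, and let $N$ be a bounded torsion complex of finitely generated $P$-modules. Then $N$ is a summand of some $\mathcal U(L)\otimes\mathbb Q$ in the derived category of $P$ if and only if each $X_i^2-HX_i$ acts on $N$ as the zero morphism.*

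Earlier realization results concern single groups or numerical invariants. Mukherjee and Schütz [MS] realized all powers of $3$, $5$ and $7$ as torsion orders, by tensoring bimodule summands along connected sums. Kegel [K] realized every finitely generated abelian group as a summand of the Khovanov homology of a link, by imposing relations among the dots of a full twist. Iltgen, Lewark and Marino [ILM] realized all values of their invariant $\lambda$ of Naot's complex. The local equivalence classes of such complexes are studied in [Le, DLS, Li]. The module structure was used by Hedden and Ni [HN] to detect unlinks, and at chain level by Lipshitz and Sarkar [LS2] to detect split links.

Several ideas below are borrowed.

- Long twists approximate Hochschild homology, by Rozansky [R] and Willis [W].
- The functor $\Phi$ is a variant of Yanagawa's squarefree modules [Y].
- Our cell systems are variants of cellular resolutions [BS].
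- The obstruction in Theorem 2 follows Carlsson's argument [C] for Steenrod's problem.

Section 2 gives operations that preserve occurrence, and Section 3 computes one family of examples. Section 4 builds Theorem 1 from that family. Sections 5 and 6 prove Theorems 2 and 3.

## 2. Operations on marked links

We use Bar-Natan's local complexes with dots [BN]. A crossing is the complex $\sigma=(1\to e)$, whose differential is a saddle. Reidemeister moves away from the marked points give $R_n$-linear homotopy equivalences.

### 2.1 Elementary operations

**Lemma 2.1** (compare [LS2]). *Moving a marked point along its strand through a crossing replaces $X_i$ by $H-X_i$, up to isomorphism in the derived category.*

*Proof.* Let $p,p'$ be the two positions. Let $\theta$ be the reverse saddle at the crossing, taken with the sign of its edge. Neck cutting gives $d\theta+\theta d=X_p+X_{p'}-H$. Moreover $\theta^2=0$, the map $\theta$ commutes with all dots, and $X_p\theta=X_{p'}\theta$.

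So $\mathcal U(L)$ is a dg module over $\mathcal E=(A\theta\xrightarrow{\Delta}A\otimes A)$, tensored with the rings of the other points. The map $\mathcal E\to A$ given by $X_p\mapsto X$ and $X_{p'}\mapsto Y$ is a quasi-isomorphism of dg algebras. Hence $\mathcal U(L)$ is quasi-isomorphic to a module restricted along this map, and on such a module $X_{p'}=H-X_p$. ∎

**Lemma 2.2.** *Occurrence and tight occurrence are preserved by external tensor product over $S$, by the duality $N^*=R\mathrm{Hom}_S(N,S)$, and by the flip $X_i\mapsto H-X_i$.*

*Proof.* Use, respectively, the connected sum at the base points, the mirror image, and Lemma 2.1 at a kink. ∎

### 2.2 Gluing marked points

For a forest $\Gamma$ on the vertices $0,\dots,n$, put $R_\Gamma=R_n/(X_a-X_b: ab\in\Gamma)$, where $X_0=H$. This ring is again some $R_{n'}$.

**Proposition 2.3.** *If $N$ occurs (tightly), then so does every bounded summand of $R_\Gamma\otimes^L_{R_n}N$ and of $R\mathrm{Hom}_{R_n}(R_\Gamma,N)$. Without tightness, the same holds for summands taken after forgetting some marked points.*

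*Proof.* By duality it suffices to treat the tensor product, and we may assume $N=\mathcal U(L)$.

For each edge $ab$, put auxiliary points next to $p_a$ and $p_b$. Push a finger from the first one until it faces the second. Slide the first point to the tip of the finger, adding a kink if needed so that it passes an even number of crossings. By Lemma 2.1 the module structure is unchanged.

The two facing arcs form the tangle $e$. Replace it by $\sigma^m$ with $m$ even. Do this for every edge, and call the result $L'$. Keep one marked point from each tree of $\Gamma$, including $p_0$. If $L$ is tight, each replacement joins two different components, so $L'$ is tight.

Write $d_-=X_a-X_b$ and $d_+=X_a+X_b-H$. The standard reduced complex of $\sigma^m$ is
$$1\to e\xrightarrow{d_-}e\xrightarrow{d_+}\cdots\xrightarrow{d_-}e,$$
with $m$ copies of $e$, the last of which we put in degree $0$. The infinite periodic complex $\cdots\xrightarrow{d_+}e\xrightarrow{d_-}e$ maps to it, by the identity in degrees $>-m$ and by the saddle in degree $-m$. This is a chain map, because $e\to1\to e$ equals $d_+$ and the saddle kills $d_-$.

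The periodic complex is the free resolution of $A$ over $A\otimes A$. Since $\Gamma$ is a forest, the product of these resolutions resolves $R_\Gamma$ over $R_n$. We therefore obtain a map
$$f:R_\Gamma\otimes^L\mathcal U(L)\to\mathcal U(L'),$$
whose cone has cohomology only in degrees $\le c-m$, with $c$ independent of $m$.

Let $N'$ be a bounded summand of the source. For large $m$ there are no nonzero maps $\operatorname{Cone}(f)[-1]\to N'$. So the projection onto $N'$ extends over $\mathcal U(L')$, and $N'$ is a summand of $\mathcal U(L')$. ∎

## 3. Links built from the full twist on three strands

Call the variables of $R_{m+1}$ by the names $x,u_1,\dots,u_m$, and put $\mathbf u=u_1\cdots u_m$.

**Proposition 3.1.** *For every $m\ge1$, the ideal $J=(x,\mathbf u)$ occurs tightly.*

We first need the last two terms of the complex of a full twist. The whole complex is known (compare [CK]), but the following argument suffices.

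**Lemma 3.2.** *The full twist on three strands is homotopy equivalent to a complex ending with $e_1e_2\oplus e_2e_1\to e_1\oplus e_2$, in which each source maps by $(\text{saddle},-\text{saddle})$. Hence the saddles $e_i\to1$ define a chain map $\kappa$ to the trivial braid.*

*Proof.* Delooping and cancelling in the cube of $\delta=\sigma_1\sigma_2\sigma_1$ gives
$$1\to e_1\oplus e_2\to e_1e_2\oplus e_2e_1$$
in degrees $0,1,2$. All components are signed saddles.

Compose this complex with $\delta$. By Reidemeister moves, $\delta e_1$, $\delta e_2$, $\delta e_1e_2$ and $\delta e_2e_1$ are equivalent to $e_2e_1$, $e_1e_2$, $e_2$ and $e_1$, each in degree $2$. This gives the stated terms in degrees $3$ and $4$. Each saddle generates the lowest-weight part of its morphism group, which is infinite cyclic, and composition with $\delta$ is an equivalence. So the four components are again signed saddles.

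After changing the signs of the objects, the sign matrix is $\left(\begin{smallmatrix}1&1\\-1&-\varepsilon\end{smallmatrix}\right)$ with $\varepsilon=\pm1$. Close the braid, invert $H$, and take the summand on which all three strands have $X=H$. Each of the four terms then has rank one, and each saddle is the split $X\mapsto X\otimes X$. If $\varepsilon=-1$, the top cohomology has $2$-torsion, contrary to Lee's theorem. ∎

*Proof (Prop.).* Stack $m$ full twists, closing the third strand of each one separately. Mark the $j$-th closed strand with $u_j$. Then close the first two strands, marking the first with $x$ and the second with the base point. The resulting link $L$ is tight. Use Lemma 3.2 in each box, with the last term in degree $0$.

The maps $\kappa$ give a chain map from $\mathcal U(L)$ to $R_{m+1}$, the complex of the unlink. On a smoothing that contains some $e_1$, the cobordism connects $x$ to the base point. The image is then killed by $H-x$, so it lies in $(x)$. Likewise, on the smoothing with $e_2$ in every box, the image lies in $(\mathbf u)$. Thus we have a map $\kappa:\mathcal U(L)\to J$.

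The ideal $J$ is resolved by $(x\mathbf u)\to(x)\oplus(\mathbf u)$. To split $\kappa$ it is enough to find $a,b$ in degree $0$ and $g$ in degree $-1$ such that
$$\kappa a=x,\qquad\kappa b=\mathbf u,\qquad dg=\mathbf ua-xb,$$
where $H-x$ kills $a$ and $g$, and every $H-u_j$ kills $b$ and $g$.

Let $w_j$ be the smoothing with $e_1$ in the first $j$ boxes and $e_2$ in the others. For $j\ge1$ it consists of:

- the base circle, which passes through $x,u_{j+1},\dots,u_m$;
- separate circles through $u_1,\dots,u_j$;
- $j-1$ unmarked circles.

The smoothing $w_0$ consists of the base circle and a circle through $x$.

Let $g_j\in w_j$ label the marked circles by $X$ and the unmarked ones by $1$. Let $a\in w_m$ and $b\in w_0$ label all circles except the base circle by $1$. Then $\kappa a=x$, $\kappa b=\mathbf u$, $\mathbf ua=g_m$ and $xb=g_0$.

For $0\le j<m$, change box $j+1$ of $w_j$ to whichever of $e_1e_2$ and $e_2e_1$ has its factor $e_1$ facing the earlier boxes. All marked points except $u_1,\dots,u_j$ now lie on the base circle. Label the circles as for $g_j$, and call the resulting element $g'_j$. It is killed by $H-x$ and by all $H-u_i$.

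One saddle out of this smoothing splits off the circle of $u_{j+1}$ and gives $g_{j+1}$. The other gives $g_j$: it merges an unmarked circle into the base circle if $j>0$, and splits off the circle of $x$ if $j=0$. So $dg'_j=\pm(g_{j+1}-g_j)$, and a signed sum of the $g_j'$ is the required $g$. ∎

## 4. The summands over $\mathbb Z$

### 4.1 Notation

A *cell system* on a finite poset is a bounded complex $W=\bigoplus_\sigma W_\sigma$ of finitely generated free abelian groups, with $dW_\sigma\subset\bigoplus_{\tau\le\sigma}W_\tau$. Cellular chains are the main example. An upward closed subset of the poset is called *open*.

Given a diagram $F$ of complexes, with maps $F_\sigma\to F_\tau$ for $\tau\le\sigma$, we form the complex $W\otimes F=\bigoplus W_\sigma\otimes F_\sigma$. This construction is exact in $F$. It therefore carries summands in the derived category of diagrams to summands.

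For a monotone integer function $w$ and open sets $U_1,\dots,U_r$, let $W(w;U_1,\dots,U_r)$ be $W\otimes F$ with
$$F_\sigma=H^{w(\sigma)}\prod_{i:\,\sigma\in U_i}X_i\cdot R_r .$$
We call $U_i$ a *leg*. Its tensor factor is $B$ on $U_i$ and $A$ elsewhere.

Let $W_T$ be the subcomplex of cells lying in no $U_i$ with $i\notin T$. Then $W(w;U_\bullet)$ is $\Phi$ of the cube $T\mapsto W_T(w)$. For a labelled complex we take $U_i=\{\sigma:i\in T(\sigma)\}$.

A *dual leg* on an open set $U$ is a tensor factor equal to $A$ on $U$ and to $A/YA$ elsewhere. Duality reverses the poset and turns each leg into a dual leg on its complement.

### 4.2 Moves

We will use the following observation.

$(*)$ Suppose the poset has a greatest element. Let $F\to F'$ be a quasi-isomorphism at all other elements, and suppose it has a section at the greatest one. Then it has a section in the derived category of diagrams.

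Indeed, the cone is supported at the greatest element. Morphisms into such a diagram are computed at that element.

**Lemma 4.1.** *The following moves preserve tight occurrence.*

*(a) Delete a leg.*

*(b) Delete a leg $U$, and add $1_U$ to $w$.*

*(c) Delete a leg $U$ together with a leg or dual leg $U'$, and add $1_{U\cap U'}$ to $w$.*

*Proof.* We apply Proposition 2.3. Write $P,P'\in\{B,A\}$ for the factors concerned.

(a) Gluing to the base point gives $R\mathrm{Hom}_A(A/YA,P)=(P\xrightarrow YP\xrightarrow XP\to\cdots)$. The submodule $B$ of the first term is a subcomplex. The $S$-linear map $1\mapsto0$, $X\mapsto X$ retracts onto it, naturally for $B\subset A$.

(b) The diagram $(A/YA)\otimes^L_AP$ has top cohomology $HS\subset S$, and it has other cohomology only when $P=B$. Apply $(*)$.

(c) For two legs, consider the square $P\otimes^L_AP'$. Only the corner $B\otimes^L_AB$ has cohomology outside degree $0$. That corner is a complex of $A/YA$-modules with free top cohomology, so its top cohomology splits off $A$-linearly. By $(*)$ we may pass to the square with values $HB,B,B,A$. This is one leg on $U\cup U'$ together with the weight $1_{U\cap U'}$. Now apply (a).

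A dual leg has factor $P'^*$, where $P'=A$ on $U'$ and $P'=B$ elsewhere. Gluing gives the square $R\mathrm{Hom}_A(P',P)$, with the following values.

| $U\cap U'$ | $U'\setminus U$ | $U\setminus U'$ | elsewhere |
|---|---|---|---|
| $B$ | $A$ | $R\mathrm{Hom}_A(B,B)$ | $A/YA$ |

The square of degree $0$ cohomology modules maps into this one. The structure map from the third value to the fourth is an isomorphism in degree $0$, so it provides a retraction. We may therefore pass to the diagram pulled back from the chain $B\to A\to A/YA$.

Apply $(A/YA)\otimes^L_A-$ to this chain. The top cohomology is $HS\to S\to S$. A chain of free $S$-modules has projective dimension at most one as a diagram, so this top cohomology splits off. It is the weight $1_{U\cap U'}$. ∎

**Lemma 4.2.** *Let $v\ge0$ be monotone, and let $W'\subset W$ be the subsystem where $v=0$. Suppose that for each $T$, either $W'_T$ is acyclic or $W'_T\to W_T$ is a quasi-isomorphism. Then $W'(w;U_\bullet)$ is a summand of $W(w+Ev;U_\bullet)$ for large $E$.*

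*Proof.* Let $Q_E$ be the quotient, with connecting map $\partial_E:Q_E\to W'(w;U_\bullet)[1]$. The ring $H^{-1}R_r$ is a product of copies of $\mathbb Z[H^{\pm1}]$ indexed by $T$. In the factor $T$, our inclusion becomes $W'_T\to W_T$. Hence $\partial_0$ vanishes after inverting $H$, and so $H^E\partial_0=0$ for large $E$.

The inclusion $Q_E\to Q_0$ is $H^E$ times a chain map, and $\partial_E$ is its composite with $\partial_0$. Thus $\partial_E=0$. ∎

### 4.3 Intervals and simplices

Let $I$ be the cell system of $[0,1]$, with coordinate $t$. Its *basic* open sets are $\{t<1\}$ and $\{t>0\}$. The dual $I^*$ has cells $*<0,1$, and its basic open sets are $\{0\}$ and $\{1\}$. Proposition 3.1 says that $I$ occurs tightly with one leg on $\{t<1\}$ and any number of legs on $\{t>0\}$.

**Lemma 4.3.** *The following occur tightly.*

*(a) The interval, with any number of legs on each basic open set.*

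*(b) The simplex on $m$ vertices, with one leg on the open star of each vertex.*

*Proof.* (a) Take a product $W$ of intervals from Proposition 3.1, with coordinates $s_1,\dots,s_p,t_1,\dots,t_q$. Use Lemma 4.1(c) to add $E$ times the function
$$v=\sum_{i,j}1_{\{s_i>0\}}1_{\{t_j>0\}}.$$
Keep only the legs $x_i$ on $\{s_i<1\}$ and $y_j$ on $\{t_j<1\}$.

The subsystem $W'$ is the union of the cubes $\{s=0\}$ and $\{t=0\}$. Each $W_T$ is a face. The complex $W'_T$ is contractible if $T$ contains all the $x_i$ or all the $y_j$, and it is empty otherwise. So Lemma 4.2 applies. The same description shows that $W'(0;U_\bullet)$ resolves the ideal $(\mathbf x,\mathbf y)$, where $\mathbf x=\prod x_i$ and $\mathbf y=\prod y_j$. The interval with $p$ and $q$ legs resolves the same ideal.

(b) Take $p=q=m$, and apply Lemma 4.1(b) to all the $x_i$. The result resolves the ideal $(H^m,\mathbf y)$ of $R_m$. Since $\mathbf y/H^m$ is idempotent,
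$$(H^m,\mathbf y)=(\mathbf y)\oplus(H^m-\mathbf y),\qquad (H^m-\mathbf y)\cong R_m/(\mathbf y).$$
The dual of $R_m/(\mathbf y)$ is the annihilator of $\mathbf y$, which is $(H-y_1,\dots,H-y_m)$. Flipping all the variables gives $(y_1,\dots,y_m)$. The simplex with its $m$ legs resolves this ideal. ∎

**Lemma 4.4.** *Let $W=I^{\otimes r}\otimes(I^*)^{\otimes k}$. Let $w$ be a sum of indicator functions of intersections of basic open sets, and let the $U_i$ be basic open sets of the factors $I$. Then $W(w;U_\bullet)$ occurs tightly.*

*Proof.* By Lemmas 4.3(a) and 2.2, we may begin with as many legs and dual legs on basic open sets as we need. We show how to trade those on $V_1,\dots,V_m$ for the weight $1_{V_1\cap\dots\cap V_m}$.

Tensor with the simplex of Lemma 4.3(b). For each $i$, apply Lemma 4.1(c) to its $i$-th leg and $V_i$. Over a cell $\sigma$ of $W$, the simplex now has weight function $\tau\mapsto|\tau\cap J|$, where $J=\{i:\sigma\in V_i\}$.

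If $J\ne[m]$, coning from a vertex outside $J$ shows that the augmentation to $S$ is a quasi-isomorphism. If $J=[m]$, the augmentation has image $HS$, and any vertex gives a section. Apply $(*)$ on the poset of subsets $J$. ∎

### 4.4 The realization theorem over $\mathbb Z$

We deduce Theorem 1 from the next statement.

**Proposition 4.5.** *Let $Z$ be a labelled complex in which every $Z_T$ has the homology of a point. Let $\Sigma\subset Z$ be a subcomplex with labels $0$ and $\emptyset$ which is a subdivision of $\partial[0,1]^k$, empty if $k=0$. Then $C_*(Z,\Sigma)(w;U_\bullet)$ occurs tightly.*

*Proof (Prop.).* By simplicial approximation, applied cell by cell, we may assume that $Z$ is simplicial. Its standard cubical subdivision is a subcomplex of a cube.

We first arrange that the legs and weights are given by coordinates. Write $w=\sum_{n<i\le l}1_{U_i}$ with further open sets $U_i$, and put
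$$\widehat Z=\{(z,t)\in Z\times[0,1]^l:\ t_i=1\text{ whenever }z\in U_i\}.$$
On $\widehat Z$ use the open sets $\{t_i>0\}$ in place of the $U_i$. Projection to $Z$ is a quasi-isomorphism of the associated complexes. Indeed, over a cell outside $U_i$, the edge in direction $i$ cancels the vertex $t_i=1$. It also induces homology isomorphisms $\widehat Z_T\to Z_T$. Replacing $(Z,\Sigma)$ by $(\widehat Z,\Sigma\times0)$, we may assume that $Z\subset[0,1]^r$ and $U_i=\{t_i>0\}$.

A cell $\rho\in\{0,1,*\}^k$ of $(I^*)^{\otimes k}$, other than $(*,\dots,*)$, names a face $\Sigma_\rho$ of $\Sigma$. Put $\Sigma_{(*,\dots,*)}=Z$. In $W=I^{\otimes r}\otimes(I^*)^{\otimes k}$, the cells $(\sigma,\rho)$ with $\sigma\subset\Sigma_\rho$ form a downward closed subsystem $W'$.

For each $\rho$, both $\Sigma_\rho\cap Z_T$ and the corresponding face of $[0,1]^r$ have the homology of a point. Filtering by $\rho$ shows that $W'_T\to W_T$ is a quasi-isomorphism.

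Let $v$ be the sum of the indicator functions of the open stars of the cells outside $W'$. Open stars are intersections of basic open sets. By Lemmas 4.4 and 4.2, $W'(w;U_\bullet)$ occurs tightly.

Finally, fix a cell $\sigma\subset\Sigma$. The $\rho$ with $\sigma\subset\Sigma_\rho$ span a nonempty tensor power of the acyclic complex $\mathbb Z\xrightarrow{\pm1}\mathbb Z$. So the cells with $\sigma\subset\Sigma$ span an acyclic subcomplex of $W'(w;U_\bullet)$. The quotient is $C_*(Z,\Sigma)(w;U_\bullet)$. ∎

*Proof (Thm. 1).* (a) Let $M'$ come from a labelled complex $Z$. Form the reduced cone on $Z$, giving the cone on $\sigma$ the labels $w(\sigma)+E$ and $T(\sigma)$. Apply Proposition 4.5 with $k=0$ and split off the base point. This shows that
$$\Phi(M')\otimes K_E\text{ occurs tightly, for every spatial }M'\text{ and every }E\ge1.\tag{2}$$
Part (a) follows from (1) and (2).

(b) Let $M$ come from $Z$. After two suspensions, $Z$ is simply connected with the homology of a sphere. Choose a pointed cellular homotopy equivalence $f:Z\to\Sigma=\partial[0,1]^k$, and let $Z'$ be its reduced mapping cone. Give $\Sigma$ the labels $0,\emptyset$, and give the cone on $\sigma$ the labels of $\sigma$.

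Since $M$ is knot-like, each $f|_{Z_T}$ is a homology isomorphism. So each $Z'_T$ has the homology of a point. Proposition 4.5 applies, and $C_*(Z',\Sigma)=\widetilde C_*(Z)[1]$.

For the last assertion, split a $0$-cube by weight. It becomes a sequence $C_0\to C_1\to\cdots$ of complexes of abelian groups, which is eventually constant. There are no relations among the arrows, so the sequence is determined up to quasi-isomorphism by its image in $D(\mathbb Z)$.

After a large shift, each $C_j$ is the chain complex of a wedge of Moore spaces. A morphism in $D(\mathbb Z)$ is a matrix of homomorphisms and extension classes between cyclic groups. The homomorphisms are induced by maps of Moore spaces. The extension classes are induced by composites $M(\mathbb Z/a,d)\to S^{d+1}\to M(G,d+1)$. So the sequence comes from maps of spaces, and the finite mapping telescope is the required labelled complex.

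The condition on $H^{-1}C$ is necessary by Lee's theorem. ∎

## 5. The obstruction from stable homotopy

We use the construction of Lipshitz and Sarkar [LS1], applied to the mirror diagram, in the following form. There is a finite pointed CW complex, with one cell for each standard generator, whose reduced cellular chain complex is a shift of the Khovanov complex. Every set of generators closed under the differential spans a CW subcomplex.

### 5.1 The three conditions of Theorem 2 are equivalent

Clearly 1 implies 2. If 3 holds, give all cells of $Z$ weight $0$. Then $M$ is a summand of $M'\otimes K_1$ with $M'$ spatial, so (2) gives 1.

Now assume 2. For a complex $N$ over $R_n/H$, let $N^\square$ be the cube whose value at $T$ is the part of $N$ of weight $|T|$, with maps given by the $X_i$. This is an exact functor. We have $\Phi(M)^\square_T=\bigoplus_{|T'|=|T|}M_{T'}$, and the terms with $T'=T$ form a direct summand isomorphic to $M$.

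Furthermore, $\Phi(M)\otimes^L_S\mathbb Z$ is the sum of $\Phi(M)$ and a shifted copy. Hence $M$ is a summand of $C^\square$, where $C$ is a shift of the reduced Khovanov complex $\mathcal U(L)/H$. It remains to show that $C^\square$ comes from a labelled complex.

At each $p_i$ with $i\ge1$, add a kink whose $0$-smoothing has an extra small circle. Consider the generators in which the base circle and all the small circles carry $X$. They are closed under the differential. In the appropriate quantum degree they span the total complex of $C^\square$.

Let $Z$ be the corresponding CW subcomplex. Label each cell by the set of kinks that have the $0$-smoothing. The cube $\widetilde C_*(Z_T)$ is then obtained from $C^\square$ by applying, in every direction, the rotation
$$(V\xrightarrow fV')\ \longmapsto\ (V'\to\operatorname{Cone}f).$$
Rotation can be performed on labelled complexes by taking mapping cones, and three rotations give a shift. So two more rotations in each direction realize $C^\square$. This proves 3.

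### 5.2 A cube that does not occur

Let $\Theta$ be a triangulation of the suspension of $\mathbb{CP}^2$ on $n=11$ vertices, obtained by suspending the nine-vertex triangulation [KB]. Its mod $2$ cohomology has a basis $1,a,b$ in degrees $0,3,5$. The class $a$ is integral, and $Sq^2a=b$.

Let $\mathcal J$ be the poset of nonempty faces of $\Theta$. For diagrams on $\mathcal J$ we have $\mathrm{Ext}^*(\underline{\mathbb Z},\underline{\mathbb Z})=H^*(\Theta;\mathbb Z)$, where $\underline{\mathbb Z}$ is the constant diagram. Let $M$ be the fibre of $a:\underline{\mathbb Z}\to\underline{\mathbb Z}[3]$. Extend it by zero to all subsets of $[n]$. This is possible because a set lying between two nonempty faces is a nonempty face.

For any cube $M'$, put $h^*(M')=\mathrm{Ext}^*_{\mathcal J}(M',\underline{\mathbb F}_2)$. This is naturally a module over $H^*=H^*(\Theta;\mathbb F_2)$. There is an exact sequence
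$$H^{j-3}\xrightarrow aH^j\to h^j(M)\to H^{j-2}\xrightarrow aH^{j+1}.$$
It shows that the image $u\in h^0(M)$ of $1$ satisfies $au=0$ and $bu\ne0$, and that $h^2(M)=0$.

Suppose $M$ were a summand of $M'=\widetilde C_*(Z_\bullet)$. Then
$$h^*(M')=H^*(\operatorname{hocolim}_{\mathcal J}Z_T,\ \operatorname{hocolim}_{\mathcal J}\mathrm{pt};\ \mathbb F_2),$$
and $H^*$ acts by cup product through the projection to the nerve of $\mathcal J$. Since $Sq^1a=0$, the Cartan formula in $h^*(M')$ gives
$$0=Sq^2(au)=bu+a\,Sq^2u .$$
The projection back to $h^*(M)$ is $H^*$-linear and sends $Sq^2u$ into $h^2(M)=0$. Hence $bu=0$, a contradiction. So $\Phi(M)$ does not occur.

For the perfect example, represent $M$ by complexes of free abelian groups. Take the normalized bar resolution of $\Phi(M)$ over $R_n/H$, and let $N$ be the subcomplex spanned by the free generators of weight at most $n$. It is a finite free complex over $R_n/H$, so it is perfect and torsion over $R_n$.

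The map $N\to\Phi(M)$ is a quasi-isomorphism in weights at most $n$, and it remains one after applying $\otimes^L_S\mathbb Z$. Section 5.1 used only those weights. So $N$ does not occur either, and Theorem 2 is proved. ∎

## 6. The summands over $\mathbb Q$

All coefficients in this section are rational, including those of cell systems.

### 6.1 Rational cubes

**Lemma 6.1.** *For every cell system, $W(w;U_\bullet)\otimes K_E$ occurs tightly.*

*Proof.* By (2), it suffices to find a labelled complex with these rational chains. Order a basis of $W$ so that the boundary of each element involves only earlier elements, and attach cells in that order.

The boundary of the next element is a rational cycle in the subcomplex of cells with no larger labels. Suspend the whole complex enough times. By Serre's theorem, a nonzero multiple of the class of this cycle is then spherical. Attach a cell along such a sphere. Its cellular boundary is the required one up to a nonzero scalar and a boundary in the same subcomplex. A change of basis that respects the labels removes the difference. ∎

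*Proof (Thm. 3(a)).* Every cube has a finite projective resolution, and this has the form $T\mapsto W_T(w)$. Apply Lemma 6.1 and (1). ∎

### 6.2 Ties between arbitrary points

Put $\xi_p=2X_p-H$ and $t=H^2$. For a set $\mathcal P$ of points, let
$$R_{\mathcal P}=\mathbb Q[t][\xi_p:p\in\mathcal P]/(\xi_p^2-t).$$
Since $\Delta(1)=\frac12(\xi\otimes1+1\otimes\xi)$, the theory $\mathcal F_H$ is extended from Lee's theory over $\mathbb Q[t]$. Setting $H=\xi_0$ identifies $\mathcal U(L)$ with the unreduced Lee complex.

So over $\mathbb Q$ the base point plays no special role. We may use any marked point as the base. We may also take disjoint unions, which give tensor products over $\mathbb Q[t]$. A leg $u$ with base $b$ is now the ideal $(\xi_u+\xi_b)$. Fix $E$ and write $K=\operatorname{Cone}(t^E)$.

**Proposition 6.2.** *Let $W$ be a cell system with open sets $U_1,\dots,U_r$, and let $\ell_j=\xi_{a_j}\pm\xi_{b_j}$ with $a_j\ne b_j$ in $\mathcal P$. Suppose that for each $\sigma$, the edges $a_jb_j$ with $\sigma\in U_j$ form a forest without repeated edges. Put*
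$$G_\sigma=\prod_{j:\,\sigma\in U_j}\ell_j\cdot R_{\mathcal P}.$$
*Then $(W\otimes G)\otimes K$ occurs.*

*Proof.* A *symmetric leg* $u$ on $U$, with base $b$, is a factor equal to $(\xi_u+\xi_b)\oplus(\xi_u-\xi_b)$ on $U$ and to the whole ring elsewhere.

Lemma 6.1 remains true with symmetric legs. To see this, double the cell system along the complement of $U$, and put an ordinary leg on each copy of $U$. Flip one of these legs and glue the two points. On every cell one of the two factors is free, so no higher Tor appears.

Now take the disjoint union of an unlink marked by $\mathcal P$ and links realizing the following pieces, each tensored with $K$.

- The system $W$, with a new base $c$. For each $j$ it has $q$ symmetric legs $u_{j1},\dots,u_{jq}$ on $U_j$.
- For each $j$, an interval with coordinate $s_j$ and base $b_j$. It has one leg $a_j$ on $\{s_j<1\}$, flipped if necessary, and symmetric legs $u_{j1},\dots,u_{jq}$ on $\{s_j>0\}$.

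Glue points with equal names, and forget the points $u_{ji}$. Put $R'=R_{\mathcal P\cup\{c\}}$. The resulting complex is $(W\otimes I^{\otimes r})\otimes F\otimes K^{\otimes(r+1)}$. Here $F$ is the derived tensor product over $R'$ of the arrows $\ell_jR'\to R'$ and of one square for each $u=u_{ji}$. The values of that square are
$$R'[\xi_u],\qquad\bigoplus_\pm(\xi_u\pm\xi_c),\qquad\bigoplus_\pm(\xi_u\pm\xi_{b_j}),\qquad\bigoplus_{\pm,\pm}\big((\xi_u\pm\xi_c)(\xi_u\pm\xi_{b_j})\big).$$

The involution $\xi_u\mapsto-\xi_u$ acts $R'$-linearly on this square. Pass to its odd part, which is a summand. The first three values become $R'\xi_u$, with isomorphisms between them. The fourth value lies in weights at least $2$. After shifting weights by one, the square is therefore constant with value $R'$, except on $U_j\cap\{s_j>0\}$, where it lies in positive weights. Let $V$ be the resulting summand of the glued complex.

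Let $V'\subset V$ be the subcomplex of cells lying in no $U_j\cap\{s_j>0\}$. Over a cell $\sigma\in U_j$ it has $s_j=0$, so the factor $\ell_j$ is present. Over $\sigma\notin U_j$ the edge cancels the vertex $s_j=0$, and the remaining vertex has no factor $\ell_j$. Along a forest the derived tensor product of the ideals $(\ell_j)$ is their product, as one sees by removing leaves. Hence
$$V'\simeq(W\otimes G)\otimes K^{\otimes(r+1)}\otimes\mathbb Q[\xi_c].$$

This complex has finite-dimensional cohomology and does not depend on $q$. The cohomology of $V/V'$ lies in weights at least $q$, so $V/V'$ has a free resolution generated in those weights. For large $q$ the connecting map $V/V'\to V'[1]$ is therefore zero.

So $V'$ is a bounded summand of $V$, and it occurs by Proposition 2.3. After forgetting $c$, it contains $(W\otimes G)\otimes K$ as a summand. ∎

### 6.3 The relation $\xi_i^2=t$ as a diagram

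Let $R=R_{\{0,\dots,n\}}$, which is $R_n\otimes\mathbb Q$. Let $\mathcal C$ be the poset $\alpha>\mu_0,\dots,\mu_n>\omega$, with heights $2,1,0$. Let $G$ be the diagram on $\mathcal C$ whose values are all $R$, generated in weight equal to the height, with both arrows at $\mu_i$ equal to $\xi_i$. It commutes because $\xi_i^2=t$.

**Proposition 6.3.** *For every $k$ and every cell system $W$ on $\mathcal C^k$, the complex $(W\otimes G^{\otimes k})\otimes K$ occurs. The tensor power is taken over $R$.*

*Proof.* Add two points, and write $z,z'$ for their variables $\xi$. Consider the product poset
$$\mathcal J=\{*<(i,\pm):0\le i\le n\}\times\{*<\pm\}.$$
Attach the factor $z\pm\xi_i$ to $(i,\pm)$ and the factor $z'\pm z$ to $\pm$. This defines a diagram $G_1$ of ideals of $R[z,z']$, each of them free over $R$. The diagram $G_1^{\otimes k}$ on $\mathcal J^k$, with $2k$ extra points, satisfies the hypothesis of Proposition 6.2.

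The group $\Omega$ of sign changes of $z$ and $z'$ acts on $\mathcal J$, and it acts $R$-linearly on $G_1$. Let $\mathcal G$ be the category with objects $\sigma\in\mathcal J$, in which the morphisms $\sigma\to\tau$ have as a basis the $g\in\Omega$ with $g\sigma\ge\tau$. Adjoin direct sums and images of idempotents. Then $G_1$ extends to a functor from $\mathcal G$ to $R$-modules.

We claim that $G_1^{\otimes k}(V)\otimes K$ occurs for every bounded complex $V$ over $\mathcal G^{\otimes k}$. Such a $V$ is a complex of projectives over the skew group algebra of $\Omega^k$ and the incidence algebra of $\mathcal J^k$. Its restriction $W_1$ to the incidence algebra is a cell system. By averaging over $\Omega^k$, the complex $V$ is a summand of the complex induced from $W_1$. So $G_1^{\otimes k}(V)$ is a summand of $W_1\otimes G_1^{\otimes k}$, and Proposition 6.2 proves the claim.

It remains to find a diagram $\mathcal C\to\mathrm{Kom}(\mathcal G)$ whose image under $G_1$ is quasi-isomorphic to $G$. Consider the following objects. Each has a value that is free of rank one over $R$.

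| object | element of $\mathcal J$ | averaged over | generator |
|---|---|---|---|
| $\mathbf l_i$ | $((i,+),+)$ | the trivial group | $(z+\xi_i)(z+z')$ |
| $\mathbf a$ | $(*,+)$ | the change of both signs | $t+zz'$ |
| $\mathbf m_i$ | $((i,+),*)$ | the change of sign of $z'$ | $z+\xi_i$ |
| $\mathbf o$ | $(*,*)$ | all of $\Omega$ | $1$ |

Inclusion followed by averaging gives maps $\mathbf l_i\to\mathbf a\to\mathbf o$ and $\mathbf l_i\to\mathbf m_i\to\mathbf o$. The two composites agree in $\mathcal G$, because averaging over $\Omega$ absorbs averaging over a subgroup. Since
$$(z+\xi_i)(z+z')=t+zz'+\xi_i(z+z'),$$
the first pair of maps has values $1,t$, and the second pair has values $\xi_i,\xi_i$.

Thus
$$\mathbf a\to\operatorname{Cone}(\mathbf l_i\to\mathbf m_i\oplus\mathbf a)\to\mathbf o$$
is a strictly commutative diagram on $\mathcal C$, where the map from $\mathbf l_i$ is taken with opposite signs in its two components. Its image under $G_1$ maps quasi-isomorphically onto $G$. ∎

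### 6.4 The realization theorem over $\mathbb Q$

*Proof (Thm. 3(b)).* Write the given complex as $N=\bigoplus_jN_j\otimes R$, where $N_j$ is the space of generators of weight $j$. Write its differential as $\sum_\nu\phi_\nu\otimes f_\nu$, with homogeneous $f_\nu\in R$. After a shift, choose $k$ so that all generators have weights between $n$ and $2k-n$.

Let $Q$ be the vector space with basis $\mathcal C$. Let $D_i$ send $\alpha\mapsto\mu_i\mapsto\omega$ and kill the other basis vectors. Let $\epsilon_i$ be $-1$ on $\mu_i$ and $1$ on the other basis vectors. On $Q^{\otimes k}$ define, with Jordan–Wigner signs,
$$\mathbf D_i=\sum_{l=1}^k\epsilon_i^{\otimes(l-1)}\otimes D_i\otimes1^{\otimes(k-l)}.$$

For $i\ne j$ we have $D_iD_j=0$, and $\epsilon_j$ commutes with $D_i$. So the $\mathbf D_i$ commute. Since $\epsilon_i$ anticommutes with $D_i$, every $\mathbf D_i^2$ equals the same operator $\mathbf T$, the sum over all positions of the map $\alpha\mapsto\omega$. Hence $\xi_i\mapsto\mathbf D_i$ is an action of $R$.

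Let $(Q^{\otimes k})_j$ be the part of total height $j$. Then
$$W=\bigoplus_jN_j\otimes(Q^{\otimes k})_j,\qquad d=\sum_\nu\phi_\nu\otimes f_\nu(\mathbf D_0,\dots,\mathbf D_n)$$
is a cell system on $\mathcal C^k$. The complex $W\otimes G^{\otimes k}$ is $\bigoplus_jN_j\otimes(Q^{\otimes k})_j\otimes R$, and its differential is obtained from that of $N$ by substituting $\mathbf D_i\otimes\xi_i$ for $\xi_i$.

Put $\Pi=\prod_{i=1}^n(\mathbf D_0+\mathbf D_i)$, so that $\mathbf D_i\Pi=\mathbf D_0\Pi$ for all $i$. For $n\le j\le2k-n$, define a vector and a functional of height $j$ by
$$v_j=\mathbf D_0^{2k-n-j}\,\Pi\,\alpha^{\otimes k},\qquad\lambda_j(v)=\langle\omega^{\otimes k},\ \mathbf D_0^{j-n}\,\Pi\, v\rangle .$$
Then $\mathbf D_iv_j=v_{j-1}$ and $\lambda_{j-1}\mathbf D_i=\lambda_j$ for every $i$. So the $v_j$ and $\lambda_j$ give chain maps $N\to W\otimes G^{\otimes k}\to N$.

Since $\Pi^2=2^n\mathbf D_0^n\Pi$,
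$$\lambda_j(v_j)=2^n\langle\omega^{\otimes k},\ \mathbf D_0^{2k-n}\Pi\,\alpha^{\otimes k}\rangle=2^n\langle\omega^{\otimes k},\ \mathbf T^k\alpha^{\otimes k}\rangle=2^nk!.$$
For the middle equality, expand $\Pi$. A monomial containing some $\mathbf D_i$ with $i\ge1$ anticommutes with $\epsilon_i^{\otimes k}$, so it contributes zero.

The composite is therefore invertible, and $N$ is a summand of $W\otimes G^{\otimes k}$. By Proposition 6.3, $N\otimes K$ occurs for every $E$. Since $N$ is torsion, (1) finishes the proof. ∎

*Proof (Cor. 4).* (a) The module is killed by some $H^E$. A finite free presentation over $R/H^E$ is a perfect torsion complex over $R$, and its top cohomology is the given module.

(b) The condition holds for $\mathcal U(L)$, so it holds for its summands. Conversely, $R\otimes^L_PN$ is the Koszul complex of the elements $X_i^2-HX_i$ on $N$. If these act as zero, it has $N$ as a summand over $P$. It is perfect and torsion over $R$, so it occurs. ∎

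## 7. Further comments

### 7.1 What remains open over $\mathbb Q$

The cleanest possible statement would be that every torsion complex over $R_n\otimes\mathbb Q$ occurs tightly. We have not proved this. Theorem 3 covers perfect complexes and those that come from cubes, and part (b) uses links with unmarked components. By Theorem 2, the integral version of that statement is false.

### 7.2 Summands that are not torsion

The non-torsion summands given by Theorem 1 have their localized cohomology in a single homological degree. We do not know which indecomposable summands can contain Lee classes of different degrees.

### 7.3 The complementary summand

Our links are very large, and the proofs give no control of the complement of the realized summand. The problem in [N2, §8.1] for whole complexes is not settled here.
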